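# The growth of the profinite genus in commensurability classes of nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Γ be a finitely generated torsion-free nilpotent group, and let $g_\Gamma(x)$ be the largest size of the genus of a subgroup of index at most $x$. We prove that either $g_\Gamma$ is bounded, or $\log g_\Gamma(x)\asymp \log x/\log\log x$, or $\log g_\Gamma(x)\asymp\log x$. We characterize each case in terms of the Malcev Lie algebra. In particular, we determine in every Hirsch length which commensurability classes have unbounded genus. The third case holds for every group of class at least 3 and Hirsch length at most 6.

## 1. Introduction

A *𝒯-group* is a finitely generated torsion-free nilpotent group. Its *genus* $\mathfrak g(\Gamma)$ is the set of isomorphism classes of 𝒯-groups with the same finite quotients as Γ.

### Previous results

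Pickel [Pi] proved that $\mathfrak g(\Gamma)$ is finite. Grunewald and Scharlau [GS] showed that in class 2 the genus is trivial up to Hirsch length 5, and can be arbitrarily large in Hirsch length 6. The class 2 groups of Hirsch length 6 are classified in [GSS]. Cant and Eick [CE] described all genera in Hirsch length at most 5. Using an explicit family of class 3, they deduced that genus sizes are unbounded in each Hirsch length $n\ge4$.

Genus sizes are related to class numbers of algebraic groups. Platonov, Bondarenko and Rapinchuk constructed lattices with large class number, either after changing the representation or for special classes of groups; see [PBR], [Ra] and [PR, Ch. 8]. Segal [Se2] discusses the present state of the related algorithmic problems.

To my knowledge, no necessary and sufficient condition for unboundedness was known, either for the genus in a commensurability class or for class numbers in an arbitrary fixed representation. We give such conditions and determine the order of growth.

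### The invariants

Let $V$ be a finite-dimensional ℚ-vector space and $A\le \mathrm{GL}(V)$ an algebraic ℚ-subgroup, with identity component $A^\circ$. Homotopy groups always refer to complex points. Let $S$ be the stabilizer in $A$ of a generic complete flag of $V_{\mathbb C}$.

* Put $\Pi(A)=\operatorname{coker}\big(\pi_1(S^\circ)\to\pi_1(A^\circ)\big)$. This is a finitely generated abelian group.
* Say that *the components of $A$ lift* if $\pi_0(S)\to\pi_0(A)$ is a split epimorphism of groups.
* Say that $A^\circ$ *has a compact quotient* if it maps over ℚ onto a nontrivial semisimple ℚ-group whose group of real points is compact.

By Proposition 5, the first two notions do not depend on the generic flag. They depend only on $A_{\mathbb C}\le \mathrm{GL}(V_{\mathbb C})$.

Write 𝔸 for the ring of finite adeles of ℚ. Let 𝔫 be the rational Malcev Lie algebra of Γ. A *companion* of 𝔫 is a rational Lie algebra $\mathfrak n'$ with $\mathfrak n'\otimes\mathbb A\cong\mathfrak n\otimes\mathbb A$. There are finitely many companions, including 𝔫 itself (§7). Put
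$$g_\Gamma(x)=\max\{\,|\mathfrak g(\Delta)| : \Delta\le\Gamma,\ [\Gamma:\Delta]\le x\,\}.$$
The notation $f\asymp g$ means that $f/g$ lies between two positive constants for all large $x$.

### New results

**Theorem 1.** *Let Γ be any 𝒯-group, and let $A=\operatorname{Aut}(\mathfrak n)\le\mathrm{GL}(\mathfrak n)$.*

**(B)** *Suppose that $\Pi(A)=0$, that the components of $A$ lift, and that $\operatorname{Aut}(\mathfrak n')^\circ$ has no compact quotient for any companion $\mathfrak n'$. Then $|\mathfrak g(\Delta)|$ is bounded over all 𝒯-groups Δ commensurable with Γ.*

**(P)** *Suppose that $\Pi(A)$ is infinite, or that $\operatorname{Aut}(\mathfrak n')^\circ$ has a compact quotient for some companion $\mathfrak n'$. Then $\log g_\Gamma(x)\asymp\log x$.*

**(I)** *In all remaining cases, $\log g_\Gamma(x)\asymp\log x/\log\log x$.*

The criterion can be evaluated for large classes of groups, and all three cases occur.

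**Theorem 2.**

1. *Let 𝔠 be the centralizer of $[\mathfrak n,\mathfrak n]$ in 𝔫. If some derivation of $\mathfrak n_{\mathbb C}$ has nonzero trace on $(\mathfrak n/\mathfrak c)_{\mathbb C}$, then Γ is in case (P). This holds whenever Γ has class at least 3 and $\mathfrak n_{\mathbb C}$ has a grading by positive integers.*
2. *Let Γ have Hirsch length at most 6, and let 𝔥 be the 3-dimensional complex Heisenberg algebra. If Γ has class at least 3, or if $\mathfrak n_{\mathbb C}$ is $\mathfrak h\oplus\mathfrak h$ or $\mathfrak h\otimes\mathbb C[\varepsilon]/(\varepsilon^2)$, then Γ is in case (P). Otherwise every 𝒯-group commensurable with Γ has trivial genus.*
3. *The free nilpotent group of rank $r\ge2$ and class $c\ge2$ is in case (B) if $c=2$ and $r\le3$, in case (I) if $c=2$ and $r\ge4$, and in case (P) if $c\ge3$.*

The unboundedness theorem of [CE] is a special case of part 1. For any $3\le c<n$, part 1 applies to $\mathbb Z^{n-1}\rtimes\mathbb Z$, with the generator acting by a unipotent Jordan block of size $c$ plus an identity block. Part 1 also covers all unitriangular groups $\mathrm{UT}_k(\mathbb Z)$ with $k\ge 4$.

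Theorem 1 follows from a result on arbitrary linear algebraic groups. For a lattice $\Lambda\subset V$, let $K(\Lambda)=\prod_pK_p(\Lambda)$ be the stabilizer of $\Lambda\otimes\widehat{\mathbb Z}$ in $A(\mathbb A)$. The *class number* of Λ is
$$h(\Lambda)=|A(\mathbb Q)\backslash A(\mathbb A)/K(\Lambda)|.$$
Fix a lattice $\Lambda_0$. Let $h_A(x)$ be the maximum of $h(\Lambda)$ over the lattices with $m\Lambda_0\subseteq\Lambda\subseteq\Lambda_0$ for some positive integer $m\le x$.

**Theorem 3.** *Let $A\le\mathrm{GL}(V)$ be any algebraic ℚ-subgroup.*

**(B)** *If $\Pi(A)=0$, the components of $A$ lift, and $A^\circ$ has no compact quotient, then $h(\Lambda)$ is bounded over all lattices in $V$.*

**(P)** *If $\Pi(A)$ is infinite or $A^\circ$ has a compact quotient, then $\log h_A(x)\asymp\log x$.*

**(I)** *Otherwise, $\log h_A(x)\asymp\log x/\log\log x$.*

Scaling a lattice does not change its class number, so these statements do not depend on $\Lambda_0$.

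The main step of the proof is in §4. For almost all $p$, every $p$-adic lattice is stabilized by a conjugate of the integral diagonalizable part of $S$. Conversely, some lattice has a stabilizer that is no larger in any way that affects our invariants. The geometric tool is the local structure theorem of Brion, Luna and Vust [BLV], in the moment map form due to Knop [K1]. It is used in a related way for Cartan decompositions of spherical varieties [Sa, §2.3]. Our varieties need not be spherical, and we prove the version we need.

## 2. Standard facts

"Almost all" means all but finitely many. Varieties and morphisms over number fields are given integral models, whose choice matters at only finitely many primes. We use Chebotarev's theorem and the following facts; see [PR, Chs. 3, 5, 6, 7].

**(F1)** Class numbers are finite (Borel).

**(F2)** A surjective homomorphism $\psi:H\to H'$ of linear ℚ-groups is open on $\mathbb Q_p$-points. For almost all $p$, the index of $\psi(H(\mathbb Z_p))$ in $H'(\mathbb Z_p)$ is at most $|\pi_0(\ker\psi)|$. This follows from Lang's theorem and Hensel's lemma, and holds over number fields as well.

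**(F3)** Let $H$ be the semidirect product of a unipotent ℚ-group and a simply connected semisimple ℚ-group. If $H$ has no compact quotient, then $H(\mathbb Q)$ is dense in $H(\mathbb A)$ (strong approximation).

**Lemma 4.** *Let $H\ne1$ be a connected semisimple ℚ-group. For almost all $p$, every compact pro-$p$ subgroup of $H(\mathbb Q_p)$ has Haar measure at most $p^{-1}$ times that of $H(\mathbb Z_p)$.*

*Proof.* We use the Bruhat–Tits building [Ti]. For almost all $p$, the group $H(\mathbb Z_p)$ is the stabilizer of a hyperspecial vertex $o$. A compact subgroup stabilizes a facet. The alcoves around a facet correspond to the Borel $\mathbb F_p$-subgroups of a reductive group, so their number is $1$ modulo $p$. A pro-$p$ group therefore stabilizes an alcove. It fixes every vertex of that alcove once $p$ exceeds the number of vertices.

Since $H(\mathbb Q_p)$ is transitive on alcoves, our subgroup is conjugate into the stabilizer in $H(\mathbb Z_p)$ of an alcove at $o$. There are at least $p+1$ such alcoves, and $H(\mathbb Z_p)$ permutes them transitively. ∎

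## 3. Stabilizers of flags

Let $V=\mathbb Q^n$. By Chevalley's theorem, $A$ is the stabilizer of a line $\mathbb Qw$ in a ℚ-representation $W$ of $\mathrm{GL}_n$. Let $G=\mathrm{GL}_n\times\mathbb G_m$ act on $W$, with the second factor acting by scalars, and on $V$ through the first factor. Projection identifies the stabilizer $G_w$ with $A$, and from now on we regard $A$ as $G_w$.

Let $B$ and $D$ be the upper triangular and diagonal subgroups of $G$, and let $F_0$ be the flag fixed by $B$. Let $Y$ be the Zariski closure of $Gw$. The group $G$ acts on $\mathbb Q[Y]$ by $(g\phi)(y)=\phi(g^{-1}y)$.

Let Ξ be the group generated by the weights of the $B$-eigenfunctions in $\mathbb Q[Y]$. Choose eigenfunctions $f_1,\dots,f_s$ whose weights $\lambda_1,\dots,\lambda_s$ generate Ξ. Put $f=\prod f_i$ and $\lambda=\sum\lambda_i$.

The stabilizer of the line $\mathbb Qf$ is a parabolic subgroup $P=U\rtimes M$. Here $M\supseteq D$ is the block diagonal group whose roots are those orthogonal to λ. Let $U^-\rtimes M$ be the opposite parabolic. Each $\lambda_i$ is dominant, so each is orthogonal to the roots of $M$. Thus Ξ consists of characters of $M$. Define
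$$M_0=\bigcap_i\ker(\lambda_i:M\to\mathbb G_m),\qquad D_0=D\cap M_0,\qquad T=D_0^\circ .$$
We can write $D_0=T\times C$ over ℚ, where $C$ is a finite product of groups $\mu_k$.

The group $[M,M]$ is a product of special linear groups, and it has a complement in $M$ that lies in $D$. Consequently $\pi_1(T)\to\pi_1(M_0^\circ)$ is onto, and
$$M_0(\mathbb Z_p)=M_0^\circ(\mathbb Z_p)\,C(\mathbb Q_p).\tag{1}$$

### A slice

Let $Y_f=\{y\in Y:f(y)\ne0\}$. Define
$$\mu:Y_f\to \operatorname{Lie}(G)^*,\qquad \mu(y)(\xi)=\frac{(\xi f)(y)}{f(y)}.$$
This map is $P$-equivariant, and $\mu(y)$ restricts to $d\lambda$ on $\operatorname{Lie}(P)$. Identify $\operatorname{Lie}(G)$ with its dual by the trace form. Then μ takes values in $\eta+\operatorname{Lie}(U)$, where η is the diagonal matrix corresponding to λ.

The centralizer of η is $M$, and $u\mapsto u\eta u^{-1}$ is an isomorphism of ℚ-varieties $U\to\eta+\operatorname{Lie}(U)$. Hence $Z=\mu^{-1}(\eta)$ is an $M$-stable affine variety, and
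$$U\times Z\longrightarrow Y_f,\qquad(u,z)\mapsto uz\tag{2}$$
is an isomorphism. The $U$-coordinate of $y$ is a polynomial function of $\mu(y)$ with rational coefficients.

We claim that **$M_0$ fixes $Z$ pointwise.** By (2), $\mathbb Q[Z]=\mathbb Q[Y_f]^U$ as $M$-modules. A highest weight vector for $M$ in this module is a $B$-eigenfunction on $Y_f$. After multiplication by a power of $f$ it lies in $\mathbb Q[Y]$, so its weight is in Ξ. That weight is a character of $M$, so the irreducible module it defines is one-dimensional and $M_0$ acts trivially on it. Complete reducibility proves the claim.

Put
$$\Omega=\{g\in G:f(gw)\ne0\},\qquad X=\{g\in G:gw\in Z\}.$$
By (2), $\Omega\cong U\times X$. So $X$ is smooth and geometrically irreducible, and it has a rational point $g_0$. Replacing $w$ by $g_0w$ amounts to changing the basis of $V$, so we may assume that $1\in X$. Then
$$M_0\le A,\qquad g^{-1}M_0\,g\le A\quad\text{for all }g\in X.$$
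We take $\Lambda_0=\mathbb Z^n$ in this basis.

For a complete flag $F$ of $V_{\mathbb C}$, let $A_F$ be its stabilizer, and let $I(F)$ be the image of $\pi_1(A_F^\circ)$ in $\pi_1(A^\circ)$. Let $I$ be the image of $\pi_1(T)$.

**Proposition 5.** *For all $F$ in the dense open set $\{g^{-1}F_0:g\in\Omega(\mathbb C)\}$, we have $I(F)=I$, and the map $\pi_0(A_F)\to\pi_0(A)$ is isomorphic to $C\to\pi_0(A)$.*

*Proof.* Since $U$ fixes $F_0$, we may write $F=g^{-1}F_0$ with $g\in X(\mathbb C)$. Put $z=gw$. An element of $B$ fixing $z$ centralizes $\mu(z)=\eta$, so it lies in $M$. It is killed by each $\lambda_i$, because $f_i(z)\ne0$. Together with the claim, this gives $B_z=B\cap M_0$. Therefore
$$A_F=g^{-1}(B\cap M_0)\,g.$$
As $X(\mathbb C)$ is connected, these embeddings of $B\cap M_0$ in $A$ are all homotopic. Finally, $B\cap M_0$ is the semidirect product of a unipotent group and $T\times C$. ∎

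Thus $\Pi:=\Pi(A)=\pi_1(A^\circ)/I$.

Let $A_1$ be the intersection of the kernels of all characters of $A^\circ$ over $\overline{\mathbb Q}$. It is a connected ℚ-group, an extension of a semisimple group by a unipotent group. So $\pi_1(A_1)$ is finite, while $A^\circ/A_1$ is a torus. The homotopy exact sequence gives
$$\Pi\text{ is finite}\iff T\to A^\circ/A_1\text{ is surjective}.\tag{3}$$

The next lemma lets us estimate Π using special flags. Its proof uses the rank one induction familiar from the theory of Borel orbits [K2].

**Lemma 6.** *For every complete flag $F$ we have $I\subseteq I(F)$. In particular, Π is infinite if a nontrivial character of $A^\circ_{\mathbb C}$ is trivial on some $A_F^\circ$.*

*Proof.* A *line of type $i$* is the $\mathbb P^1$ of flags obtained by varying only the $i$-dimensional member of a flag. Let $Q$ be the identity component of the stabilizer in $A$ of the remaining members. Either $Q$ fixes the line pointwise, or it has an open orbit whose complement consists of fixed points. On an orbit, $I(F)$ is constant. At a fixed point, $I(F)$ is the whole image of $\pi_1(Q)$. In either case, $I(F)$ takes a single value on a cofinite subset of the line, and that value is contained in all the other values.

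Suppose that $I\subseteq I(F)$ holds on an open set of flags. It then holds on the union of all lines of type $i$ meeting that set, and this union is again open. Start with the open set of Proposition 5. Any two flags are joined by a chain of lines, so the inclusion holds everywhere.

A character as in the statement induces a nonzero map $\pi_1(A^\circ)\to\mathbb Z$ that kills $I(F)$, and hence kills $I$. ∎

## 4. Stabilizers of $p$-adic lattices

For $g\in G(\mathbb Q_p)$, the stabilizer in $A(\mathbb Q_p)$ of $g^{-1}\mathbb Z_p^n$ is $A(\mathbb Q_p)\cap g^{-1}G(\mathbb Z_p)g$. Indeed, the stabilizer is compact, so the $\mathbb G_m$-coordinates of its elements are units.

**Proposition 7.** *There are open subgroups $J_p\le D_0(\mathbb Z_p)$, with $J_p=D_0(\mathbb Z_p)$ for almost all $p$, such that the following holds. The stabilizer in $A(\mathbb Q_p)$ of any lattice in $\mathbb Q_p^n$ contains $g^{-1}J_p\,g$ for some $g\in X(\mathbb Q_p)$.*

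*Proof.* Write the lattice as $a^{-1}\mathbb Z_p^n$. We are free to replace $a$ by any element of the compact set $G(\mathbb Z_p)a$. Choose $a$ so that $y=aw$ maximizes $|f(y)|_p$. The maximum is nonzero, because $G(\mathbb Z_p)$ is Zariski dense in $G$.

Fix a basis of $\operatorname{Lie}(G)$ over ℚ, and let ξ be a basis element. By Zariski density, we can write
$$\xi f=\sum_j c_j\,\gamma_jf\qquad\text{with }c_j\in\mathbb Q_p,\ \gamma_j\in G(\mathbb Z_p).$$
There is also such an expression with $c_j\in\mathbb Q$ and $\gamma_j\in G(\mathbb Q)$. That single expression serves for almost all $p$, and then $c_j\in\mathbb Z_p$.

By maximality, $|(\gamma_jf)(y)|_p\le|f(y)|_p$. Hence $|\mu(y)(\xi)|_p$ is bounded independently of the lattice, and the bound is $1$ for almost all $p$.

Write $a=ug$ with $u\in U(\mathbb Q_p)$ and $g\in X(\mathbb Q_p)$. Since $u$ is a polynomial function of $\mu(y)$, it lies in a compact set depending only on $p$. For almost all $p$ it lies in $U(\mathbb Z_p)$. So only finitely many lattices $u^{-1}\mathbb Z_p^n$ occur, and for almost all $p$ only $\mathbb Z_p^n$ occurs. Let $J_p$ be their common stabilizer in $D_0(\mathbb Z_p)$. Then $g^{-1}J_pg$ lies in $A$ and stabilizes $g^{-1}u^{-1}\mathbb Z_p^n$. ∎

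**Proposition 8.** *There is an integer $e$ such that, for almost all $p$, there is a lattice $L_p$ with $p^e\mathbb Z_p^n\subseteq L_p\subseteq\mathbb Z_p^n$ whose stabilizer in $A(\mathbb Q_p)$ has the form $M_0(\mathbb Z_p)\,O_p$, with $O_p$ a closed normal pro-$p$ subgroup.*

*Proof.* Let $R_i\subset\mathbb Q[Y]$ be the irreducible $G$-module generated by $f_i$. Evaluation gives an equivariant map $\phi_i:Y\to R_i^*$. The lowest weight of $R_i^*$ is $-\lambda_i$. Let $v_i$ be the component of $\phi_i(w)$ of this weight. It is nonzero because $f_i(w)\ne0$.

The common stabilizer in $G$ of the lines $\mathbb Qv_i$ is $U^-\rtimes M$. So the common stabilizer of the vectors $v_i$ is $U^-\rtimes M_0$. In characteristic zero this is an equality of group schemes, so it remains true modulo almost all primes.

Choose a cocharacter τ of the centre of $M$ that pairs positively with all roots of $U$, and put $t=\tau(p)$. Every weight $\nu\neq-\lambda_i$ of $R_i^*$ satisfies $\langle\nu+\lambda_i,\tau\rangle>0$. Hence, for almost all $p$,
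$$\lambda_i(t)\,\phi_i(tw)\equiv v_i\pmod p .$$
If $k\in G(\mathbb Z_p)$ fixes $tw$, its reduction therefore fixes every $v_i$, and so lies in $U^-(\mathbb F_p)\rtimes M_0(\mathbb F_p)$.

On the other hand, $M_0(\mathbb Z_p)$ fixes $tw$, because it fixes $w$ and commutes with $t$. It maps onto $M_0(\mathbb F_p)$ for almost all $p$. Thus the stabilizer of $tw$ in $G(\mathbb Z_p)$ is $M_0(\mathbb Z_p)O'_p$, where $O'_p$ consists of its elements that reduce into $U^-(\mathbb F_p)$. This is a normal pro-$p$ subgroup.

Conjugating by $t$, we see that $t^{-1}\mathbb Z_p^n$ has stabilizer $M_0(\mathbb Z_p)\,t^{-1}O'_pt$. Multiplying this lattice by a power of $p$, with exponent depending only on τ, gives $L_p$. ∎

## 5. Upper bounds in Theorem 3

If $m\Lambda_0\subseteq\Lambda\subseteq\Lambda_0$, then $K(\Lambda)$ contains the principal congruence subgroup of level $m$ in $K(\Lambda_0)$. Hence $h(\Lambda)\le m^{n^2}h(\Lambda_0)$. This is the upper bound in case (P).

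For the rest of this section, assume that Π is finite and that $A^\circ$ has no compact quotient. Write $K^\circ$, $K_p^\circ$ and $h^\circ$ for stabilizers and class numbers formed with $A^\circ$. Let $\Sigma(\Lambda)$ be the finite set of primes at which Λ and $\Lambda_0$ differ.

### Step 1: removing the conjugating element

Let $\rho:\widetilde A\to A_1$ be the universal covering. It is a finite central isogeny over ℚ, and (F3) applies to $\widetilde A$.

We use the following lifting principle. Consider a ℚ-morphism from a smooth geometrically connected variety to $A_1$. Suppose that it sends a rational base point to $1$ and is trivial on $\pi_1$. Then it has a unique pointed lift to $\widetilde A$, and this lift is defined over ℚ. To see this, pull back ρ. The resulting finite étale cover is trivial over ℂ. Its component through the rational base point is defined over ℚ and gives the lift.

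In particular, conjugation lifts to an action of $A^\circ$ on $\widetilde A$. So $N_p=\rho(\widetilde A(\mathbb Q_p))$ is normal in $A^\circ(\mathbb Q_p)$.

Now consider the morphism
$$X\times T\to A^\circ,\qquad(g,t)\mapsto t^{-1}g^{-1}tg.$$
For a character χ of $A^\circ$, the character $t\mapsto\chi(g^{-1}tg)$ of $T$ is independent of $g$, since $X$ is connected. So the morphism takes values in $A_1$. It is constant on $\{1\}\times T$ and on $X\times\{1\}$, so it is trivial on $\pi_1$. It therefore lifts to $\widetilde A$, and we obtain
$$g^{-1}tg\in tN_p\qquad\text{for }g\in X(\mathbb Q_p),\ t\in T(\mathbb Q_p).$$
By Proposition 7, every lattice Λ satisfies
$$N_pK_p^\circ(\Lambda)\ \supseteq\ N_p\,\big(J_p\cap T(\mathbb Q_p)\big).\tag{4}$$
The right side does not depend on Λ. Let $i_p$ be the index in $A^\circ(\mathbb Z_p)$ of its intersection with $A^\circ(\mathbb Z_p)$.

By (3), the homomorphism $\widetilde A\rtimes T\to A^\circ$ is surjective. Its image on $\pi_1$ is $I$, so its kernel has $|\Pi|$ components. By (F2),
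$$i_p<\infty\ \text{ for all }p,\qquad i_p\le|\Pi|\ \text{ for almost all }p.\tag{5}$$

### Step 2: the identity component

Put $K^\circ=K^\circ(\Lambda)$ and $N=\prod_{p\in\Sigma(\Lambda)}N_p$. The group $N$ is normal in $A^\circ(\mathbb A)$. For $a\in A^\circ(\mathbb A)$, strong approximation gives $N\subseteq A^\circ(\mathbb Q)\,aK^\circ a^{-1}$. Hence
$$aNK^\circ=NaK^\circ\subseteq A^\circ(\mathbb Q)\,aK^\circ.$$
So replacing $K^\circ$ by $NK^\circ$ does not change the number of double cosets. By (4), $NK^\circ$ contains a subgroup of $K^\circ(\Lambda_0)$ of index $\prod_{p\in\Sigma(\Lambda)}i_p$. Therefore
$$h^\circ(\Lambda)\le h^\circ(\Lambda_0)\prod_{p\in\Sigma(\Lambda)}i_p\le c_0\,|\Pi|^{|\Sigma(\Lambda)|},\tag{6}$$
where $c_0$ is independent of Λ, by (5).

### Step 3: the other components

Suppose that $\Sigma'$ is a finite set of primes such that $K_p(\Lambda)$ maps onto $\pi_0(A)(\mathbb Q_p)$ for all $p\notin\Sigma'$. Then $A(\mathbb A)$ is a union of at most $|\pi_0(A)|^{|\Sigma'|}$ sets $A^\circ(\mathbb A)a_jK(\Lambda)$, with each $a_j$ trivial outside $\Sigma'$. The $j$-th set contains at most $h^\circ(a_j\Lambda)$ double cosets for $A^\circ(\mathbb Q)$ and $K(\Lambda)$. By (6),
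$$h(\Lambda)\le c_0\,|\pi_0(A)|^{|\Sigma'|}\,|\Pi|^{|\Sigma(\Lambda)\cup\Sigma'|}.\tag{7}$$

By (F2), we may always take $\Sigma'$ to be the union of $\Sigma(\Lambda)$ and a fixed finite set. An integer $m\le x$ has $O(\log x/\log\log x)$ prime divisors. So (7) gives the upper bound in case (I).

In case (B), the map $C\to\pi_0(A)$ is a split epimorphism over ℂ. Both groups are then diagonalizable over ℚ, so the splitting is defined over ℚ. Thus $C(\mathbb Q_p)$ maps onto $\pi_0(A)(\mathbb Q_p)$. So does $g^{-1}C(\mathbb Q_p)g$ for $g\in X(\mathbb Q_p)$, because $X$ is geometrically connected. By Proposition 7, we may take $\Sigma'$ independent of Λ. Since $\Pi=0$, the bound (7) is then uniform. This proves case (B).

## 6. Lower bounds in Theorem 3

In each case below we choose a set 𝒫 of primes of positive natural density, discarding finitely many primes whenever necessary. Put $\Sigma=\{p\in\mathcal P:p\le y\}$. Let Λ be the lattice that equals $L_p$ at each $p\in\Sigma$ and $\mathbb Z_p^n$ at all other primes.

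Then $m\Lambda_0\subseteq\Lambda\subseteq\Lambda_0$ with $\log m=O(y)$, and $|\Sigma|\asymp y/\log y$. We may take $y$ to be a small constant multiple of $\log x$. It therefore suffices to prove:

* $\log h(\Lambda)\gg|\Sigma|$ if the components do not lift or if $\Pi\ne0$;
* $\log h(\Lambda)\gg y$ if Π is infinite or if $A^\circ$ has a compact quotient.

We drop Λ from the notation. For large $p$, the pro-$p$ group $O_p$ lies in $A^\circ$. By (1), for $p\in\Sigma$,
$$K_p=M_0^\circ(\mathbb Z_p)\,C(\mathbb Q_p)\,O_p,\qquad K_p^\circ=M_0^\circ(\mathbb Z_p)\,(C\cap A^\circ)(\mathbb Q_p)\,O_p.\tag{8}$$

We need two counting remarks. First,
$$h^\circ\le|\pi_0(A)|\,h.$$
Indeed, let $a\in A^\circ(\mathbb A)$, $\gamma\in A(\mathbb Q)$ and $k\in K$, and suppose that $\gamma ak\in A^\circ(\mathbb A)$. Then the $A^\circ$-class of $\gamma ak$ is determined by $a$ and the component of γ. So lower bounds for $h^\circ$ suffice.

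Second, put
$$\mathcal K=\prod_{p\in\Sigma}A^\circ(\mathbb Z_p)\le A^\circ(\mathbb A),\qquad \mathcal G=A^\circ(\mathbb Q)\cap\mathcal KK^\circ\mathcal K.$$
If $a,a'\in\mathcal K$ lie in the same class, then $a'=\gamma ak$ with $\gamma\in\mathcal G$ and $k\in K^\circ$. So any homomorphism δ from $A^\circ(\mathbb A)$ to an abelian group that kills $K^\circ$ satisfies
$$h^\circ\ge|\delta(\mathcal K)|\,/\,|\delta(\mathcal G)|.\tag{9}$$

### 6.1. The components do not lift

We choose 𝒫 so that $C(\mathbb Q_p)\to\pi_0(A)(\mathbb Q_p)$ is not onto for $p\in\mathcal P$.

If $C\to\pi_0(A)$ is not onto, take the primes that split completely in a number field over which all components of $A$ are defined.

Otherwise the map is dual to an inclusion $\Theta'\subseteq\Theta$ of finite abelian groups, and $\Theta'$ is not a direct summand. Pure subgroups of finite abelian groups are direct summands. So for some prime power $\ell^k$, the map $\Theta'/\ell^k\Theta'\to\Theta/\ell^k\Theta$ is not injective. Take the primes $p\equiv1+\ell^k\pmod{\ell^{k+1}}$. For these primes, the restriction map
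$$\operatorname{Hom}(\Theta,\mathbb Q_p^\times)\to\operatorname{Hom}(\Theta',\mathbb Q_p^\times)$$
is not onto on ℓ-primary parts, as required.

By (8), the image of $K_p$ has index at least 2 in $\pi_0(A)(\mathbb Q_p)$ for each $p\in\Sigma$. By (F2), $A(\mathbb Q_p)$ maps onto that group. The group $A(\mathbb Q)$ acts on the product of these coset spaces through $\pi_0(A)$. Hence
$$h\ge2^{|\Sigma|}/|\pi_0(A)|.$$

### 6.2. The group Π is nonzero

Choose a surjection $\Pi\to\mathbb Z/\ell$ with ℓ prime. It defines a connected central covering of algebraic groups
$$1\to\mu_\ell\to A'\to A^\circ\to1.$$
The inclusion of $M_0^\circ$ lifts to $A'$, because $\pi_1(M_0^\circ)$ has image $I$. Choose a Galois number field $E$ containing the ℓ-th roots of unity, over which the covering, this lift, and all points above $C\cap A^\circ$ are defined. Let 𝒫 be the set of primes that split completely in $E$.

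Galois cohomology gives compatible homomorphisms
$$\delta_E:A^\circ(E)\to E^\times/E^{\times\ell},\qquad\delta_v:A^\circ(E_v)\to E_v^\times/E_v^{\times\ell}.$$
Their kernels consist of the points that lift to $A'$. Outside a fixed finite set of places, the covering is finite étale over $\mathcal O_v$, and Lang's theorem gives
$$\delta_v(A^\circ(\mathcal O_v))=\mathcal O_v^\times/\mathcal O_v^{\times\ell}.$$
For $v\mid p$ with $p\in\Sigma$, we have $E_v=\mathbb Q_p$. The map $\delta_v$ kills the first two factors of $K_p^\circ$ in (8), by the choice of $E$. It kills $O_p$ because $p\ne\ell$.

Choose one place $v$ above each $p\in\Sigma$, and let δ be the product of the corresponding maps $\delta_v$. Then δ kills $K^\circ$, and $|\delta(\mathcal K)|=\ell^{|\Sigma|}$.

For $\gamma\in\mathcal G$, the class $\delta_E(\gamma)$ has valuation divisible by ℓ at every place outside the fixed finite set. Such classes form a finite group independent of $y$, by the unit theorem and the finiteness of the ideal class group. So (9) gives $h^\circ\gg\ell^{|\Sigma|}$.

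### 6.3. The group Π is infinite

By (3), some nontrivial character χ of $A^\circ$ is trivial on $T$, and hence on $M_0^\circ$. After replacing χ by a power, it is also trivial on $C\cap A^\circ$. Choose a cocharacter of $A^\circ$ whose pairing with χ is an integer $b>0$. Let $E$ be a Galois number field over which both are defined, and suppose that $\mathcal O_E^\times$ is generated by $r\geq 1$ elements.

The ratio $q/\varphi(q)$ is unbounded, so we can fix an integer $q$ with
$$q/\varphi(q)>2r\,[E:\mathbb Q].$$
Let 𝒫 be the set of primes that split completely in $E(\mu_q)$. Its density exceeds $2r/q$, and its members are $1$ modulo $q$.

Choose an embedding $E\to\mathbb Q_p$ for each $p\in\Sigma$. Then χ induces a homomorphism
$$\delta:A^\circ(\mathbb A)\to\prod_{p\in\Sigma}\mathbb Q_p^\times/(1+p\mathbb Z_p),$$
which kills $K^\circ$ by (8). The image $\delta(\mathcal K)$ contains the $b$-th powers in $\prod_{p\in\Sigma}\mathbb F_p^\times$. Therefore
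$$\log|\delta(\mathcal K)|\ge\sum_{p\in\Sigma}\log\frac{p-1}{b}\ge\Big(\frac{2r}q-o(1)\Big)y.$$

Characters map compact groups into units. So $\chi(\mathcal G)\subseteq\mathcal O_E^\times$, and $\delta(\mathcal G)$ lies in an $r$-generated subgroup of $\prod_{p\in\Sigma}\mathbb F_p^\times$. The exponent of this product divides $q\cdot\operatorname{lcm}(1,\dots,\lfloor y/q\rfloor)$. By the prime number theorem,
$$\log|\delta(\mathcal G)|\le\Big(\frac rq+o(1)\Big)y.$$
Now (9) gives $\log h^\circ\ge(r/q-o(1))\,y$.

### 6.4. There is a compact quotient

Let $\psi:A^\circ\to H$ be a compact quotient, and let 𝒫 consist of all large primes. Fix a compact open subgroup $\mathcal H=\prod_p\mathcal H_p$ of $H(\mathbb A)$ that contains $\psi(K^\circ(\Lambda_0))$. We have $\mathcal H_p=H(\mathbb Z_p)$ for almost all $p$. Give ℋ measure 1. Since $H(\mathbb R)$ is compact, $H(\mathbb Q)$ is discrete in $H(\mathbb A)$. In particular, $H(\mathbb Q)\cap\mathcal H$ is finite.

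Put
$$\mathcal H'=\prod_{p\in\Sigma}\psi(K_p^\circ)\times\prod_{p\notin\Sigma}\mathcal H_p,\qquad
\mathcal H''=\prod_{p\in\Sigma}\psi(A^\circ(\mathbb Z_p))\times\prod_{p\notin\Sigma}\mathcal H_p.$$

The group $M_0^\circ$ is split reductive, and $H$ contains no nontrivial ℚ-split torus. So $\psi(M_0^\circ)=1$. By (8), $\psi(K_p^\circ)$ has a pro-$p$ subgroup of index at most $|C|$. Lemma 4 gives
$$\operatorname{vol}(\mathcal H')\le\prod_{p\in\Sigma}\frac{|C|}{p}.$$
By (F2), $\operatorname{vol}(\mathcal H'')\ge b^{-|\Sigma|}$, where now $b=|\pi_0(\ker\psi)|$.

Let $a_1,\dots,a_{h^\circ}$ represent the classes of $A^\circ$. The sets $H(\mathbb Q)\psi(a_j)\mathcal H'$ cover $\psi(A^\circ(\mathbb A))\mathcal H'$, which contains $\mathcal H''$. Comparing volumes in $H(\mathbb Q)\backslash H(\mathbb A)$ gives
$$h^\circ\operatorname{vol}(\mathcal H')\ge\frac{\operatorname{vol}(\mathcal H'')}{|H(\mathbb Q)\cap\mathcal H|}.$$
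Hence $\log h^\circ\ge\sum_{p\in\Sigma}\log p-O(|\Sigma|)\gg y$.

This completes the proof of Theorem 3. ∎

## 7. Proof of Theorem 1

Regard 𝔫 as a group through the Baker–Campbell–Hausdorff formula, and put $n=\dim\mathfrak n$. Call a finitely generated subgroup *full* if it spans 𝔫. We use the following standard form of the Malcev correspondence; see [Pi] and [Se1, Chs. 6 and 10].

* Up to isomorphism, the full subgroups of 𝔫 are the 𝒯-groups commensurable with Γ.
* Taking closures is a bijection from full subgroups to compact open subgroups of $\mathfrak n\otimes\mathbb A$. Its inverse is intersection with 𝔫. The closure $\widehat\Delta$ is the profinite completion of Δ.
* Isomorphisms between 𝒯-groups extend uniquely to Lie algebra isomorphisms over ℚ. Isomorphisms between their profinite completions extend uniquely to Lie algebra isomorphisms over 𝔸.
* Two 𝒯-groups have the same finite quotients if and only if their profinite completions are isomorphic.

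Every companion of 𝔫 is therefore the Lie algebra of a member of $\mathfrak g(\Gamma)$. By Pickel's theorem there are finitely many, say $\mathfrak n_1,\dots,\mathfrak n_k$. Put $A^{(i)}=\operatorname{Aut}(\mathfrak n_i)$, and fix isomorphisms $\theta_i:\mathfrak n\otimes\mathbb A\to\mathfrak n_i\otimes\mathbb A$. For every full subgroup Δ, the facts above give Pickel's double coset description
$$\mathfrak g(\Delta)\ \cong\ \coprod_iA^{(i)}(\mathbb Q)\backslash A^{(i)}(\mathbb A)/\operatorname{Stab}(\theta_i\widehat\Delta).\tag{10}$$

Let $\Lambda(\Delta)$ be the additive span of Δ. It is a lattice in 𝔫.

**Lemma 9.** *There is a positive integer $d$, depending only on $n$, such that every full subgroup Δ is a union of additive cosets of $d\Lambda(\Delta)$.*

*Proof.* Let Φ be the free nilpotent group of rank $n$ and class $n$. Its closure is compact and open in its adelic Lie algebra, so it is a union of cosets of an open additive subgroup. Hence Φ is a union of cosets of $d\Lambda(\Phi)$ for some $d$. There is a surjection $\Phi\to\Delta$. It extends to a linear map of Lie algebras that takes $\Lambda(\Phi)$ onto $\Lambda(\Delta)$. So the same $d$ works for Δ. ∎

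For a lattice $\Lambda\subset\mathfrak n$, put $\Lambda^{(i)}=\theta_i(\Lambda\otimes\widehat{\mathbb Z})\cap\mathfrak n_i$. This is a bijection on lattices that respects inclusions and scalar multiples.

By Lemma 9, the stabilizer in (10) lies between $K(\Lambda(\Delta)^{(i)})$ and its principal congruence subgroup of level $d$. Hence
$$\sum_ih\big(\Lambda(\Delta)^{(i)}\big)\ \le\ |\mathfrak g(\Delta)|\ \le\ d^{\,n^2}\sum_ih\big(\Lambda(\Delta)^{(i)}\big).\tag{11}$$

Take $\Lambda_0=\Lambda(\Gamma)$, and use $\Lambda_0^{(i)}$ as the base lattice in $\mathfrak n_i$. If $[\Gamma:\Delta]=m$, then Δ contains all $m$-th powers, because it is subnormal. So $m\Lambda_0\subseteq\Lambda(\Delta)\subseteq\Lambda_0$, and
$$g_\Gamma(x)\le d^{\,n^2}\sum_ih_{A^{(i)}}(x).\tag{12}$$

Conversely, choose a positive integer $a$ with $a[\Lambda_0,\Lambda_0]\subseteq\Lambda_0$. Let $b$ be the product of $ad$ and a common denominator of the Baker–Campbell–Hausdorff coefficients up to degree $n$. Suppose that $m\Lambda_0\subseteq\Lambda\subseteq\Lambda_0$. Then $am\Lambda$ is closed under brackets, so $\Delta=bm\Lambda$ is a group. It lies in $d\Lambda_0\subseteq\Gamma$. It contains all $bm^2$-th powers of elements of Γ, so its index is at most $(bm^2)^n$. By (11),
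$$g_\Gamma\big((bx^2)^n\big)\ge\max_ih_{A^{(i)}}(x).\tag{13}$$

The algebras $\mathfrak n_i$ are isomorphic over $\mathbb Q_p$, and hence over ℂ. So the groups $A^{(i)}$ have isomorphic groups Π, and the components lift either for all of them or for none. Theorem 1 now follows from Theorem 3 and (11)–(13). ∎

## 8. Proof of Theorem 2

In this section, flags and automorphism groups are taken over ℂ.

**Lemma 10.** *Let $E,E',E''$ be finite-dimensional complex vector spaces with $E\neq0$, and let $\beta:E\to\operatorname{Hom}(E',E'')$ be an injective linear map. There are complete flags in $E$ and in $E'\oplus E''$ with the following property. If $(a,b,c)\in\mathrm{GL}(E)\times\mathrm{GL}(E')\times\mathrm{GL}(E'')$ preserves both flags and satisfies $\beta(ax)\,b=c\,\beta(x)$ for all $x$, then $a=1$.*

*Proof.* Replacing $(E',E'')$ by $(E''^*,E'^*)$ if necessary, and flags by their annihilators, we may assume that $r=\dim E'\le s=\dim E''$.

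Choose a basis $y_1,\dots,y_r$ of $E'$ such that each map $\beta_j:x\mapsto\beta(x)y_j$ is nonzero. Next choose a generic basis $z_1,\dots,z_s$ of $E''$, and then a generic basis $x_1,x_2,\dots$ of $E$. We use finitely many nonempty open conditions on these bases, indicated below. Take the flags defined by the ordered bases
$$x_1,x_2,\dots\qquad\text{and}\qquad y_1+z_1,\ \dots,\ y_r+z_r,\ z_s,\ z_{s-1},\ \dots,\ z_1 .$$

Let $(a,b,c)$ be as in the statement. Then $c$ preserves $\langle z_1,\dots,z_j\rangle$ for $j\le r$, and $\langle z_k,\dots,z_s\rangle$ for all $k$. Also, $b\oplus c$ preserves the graph of the map $y_j\mapsto z_j$. Hence there are scalars $t_j$ with
$$by_j=t_jy_j,\qquad cz_j=t_jz_j\qquad(j\le r).$$
Write $ax_1=\alpha x_1$. By genericity, all matrix entries of $\beta(x_1)$ are nonzero. The equation $\alpha\beta(x_1)b=c\beta(x_1)$ then gives $\alpha t_j=t_k$ for all $j,k\le r$. So $b$ is scalar. Dividing $b$ and $c$ by this scalar, we may assume that $b=1$ and $cz_1=z_1$.

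Fix $j$. We now have $\beta_ja=c\beta_j$. Let $R$ be the image of $\beta_j$, of dimension $d\geq1$. By genericity, $\langle z_{d+1},\dots,z_s\rangle$ is a complement to $R$. Both subspaces are $c$-stable. Let $z'_1,\dots,z'_d$ be the projections of $z_1,\dots,z_d$ to $R$. They form a basis of $R$.

On $R$, the map $c$ fixes $z_1'$ and preserves the flag with members $\langle z'_k,\dots,z'_d\rangle$. It also preserves the flag defined by $\beta_jx_1,\dots,\beta_jx_d$, which is generic relative to the $z'_k$. These two flags are opposite, so they split $R$ into $c$-stable lines. By genericity, $z'_1$ has a nonzero component in each line. Hence $c$ is the identity on $R$.

Thus $\beta_j(a-1)=0$ for every $j$. Since β is injective, $a=1$. ∎

### Proof of part 1

Extend scalars to ℂ, and write $\gamma_i$ for the lower central series of 𝔫. Let $A^\circ=R_u\rtimes H$ be a Levi decomposition. Choose $H$-stable subspaces $V_i$ with $\gamma_i=V_i\oplus\gamma_{i+1}$.

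Split an $A^\circ$-composition series of $\mathfrak n/\gamma_2$ under $H$. This gives a decomposition $V_1=E_1\oplus\dots\oplus E_k$ into irreducible $H$-modules such that each $E_l\oplus\dots\oplus E_k\oplus\gamma_2$ is $A^\circ$-stable.

We claim that an element of $A^\circ$ preserving every $E_1\oplus\dots\oplus E_l$ lies in $H$. Since $H$ preserves these subspaces, it suffices to consider an element $u\in R_u$. Intersecting the two filtrations shows that $u$ preserves each $E_l$. It acts trivially on $E_l$, because $R_u$ acts trivially on composition factors. As $V_1$ generates 𝔫, we get $u=1$. This proves the claim.

By hypothesis, the determinant of $A^\circ$ on $\mathfrak n/\mathfrak c$ is nontrivial. So the connected centre of $H$ acts nontrivially on $\mathfrak n/\mathfrak c$. The images of the $E_l$ generate this Lie algebra. Hence the connected centre acts nontrivially on some $E=E_l$ with $E\not\subseteq\mathfrak c$. It acts on $E$ by scalars. Therefore $\det_E$ is a nontrivial character of $H$, which we regard as a character of $A^\circ$.

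Since $[E,\gamma_2]\ne0$, the bracket has a nonzero component
$$\beta:E\to\operatorname{Hom}(V_i,V_j)\qquad\text{for some }2\le i<j.$$
This map is $H$-equivariant, so it is injective by irreducibility. Refine the chain
$$E_1\subset E_1\oplus E_2\subset\dots\subset V_1\subset V_1\oplus V_i\oplus V_j\subseteq\mathfrak n$$
to a complete flag $F$, using the flags of Lemma 10 in $E$ and in $V_i\oplus V_j$. By the claim, the stabilizer of $F$ in $A^\circ$ lies in $H$. By Lemma 10, it acts trivially on $E$. So it is killed by $\det_E$, and Π is infinite by Lemma 6.

Finally, if the class is at least 3, then $\mathfrak c\ne\mathfrak n$. A positive grading then defines a derivation with positive trace on $\mathfrak n/\mathfrak c$. ∎

### Proof of part 2

Every rational nilpotent Lie algebra of dimension at most 6 has a positive grading; see [DD, proof of Theorem 6.1] or [Co, §1.2]. So part 1 covers class at least 3.

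Suppose that the class is at most 2. Put $d=\dim\mathfrak n/\gamma_2$ and $k=\dim\gamma_2$. The bracket embeds $\gamma_2^*$ in $\bigwedge^2(\mathfrak n/\gamma_2)^*$. Either $k\le1$, or $d=3$, or $(d,k)=(4,2)$.

In the last case, the Pfaffian is a binary quadratic form on $\gamma_2^*$. By the classification in [dG], if it has two distinct roots then $\mathfrak n_{\mathbb C}\cong\mathfrak h\oplus\mathfrak h$. If it is nonzero with a double root, then $\mathfrak n_{\mathbb C}\cong\mathfrak h\otimes\mathbb C[\varepsilon]/(\varepsilon^2)$.

*Two distinct roots.* The group $A^\circ$ fixes both roots. So it preserves the centres of the two summands, and it acts on them by distinct characters $\chi_1,\chi_2$. The character $\chi_1/\chi_2$ is trivial on the stabilizer of any third line in $\gamma_2$. By Lemma 6, Π is infinite.

*A double root.* Let 𝔥 have basis $e_1,e_2,z=[e_1,e_2]$. The line $\langle\varepsilon z\rangle$ is $A$-stable, being the annihilator of the double root. Let χ be the ratio of the characters on $\langle\varepsilon z\rangle$ and on $\gamma_2/\langle\varepsilon z\rangle$. The automorphisms that rescale ε show that χ is nontrivial on $A^\circ$.

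Take a flag containing the subspaces
$$\langle e_1,e_2\rangle\subset\langle e_1,e_2,\varepsilon e_1,\varepsilon e_2\rangle\subset\langle e_1,e_2,\varepsilon e_1,\varepsilon e_2,z+\varepsilon z\rangle.$$
Its stabilizer preserves $\langle z\rangle$, $\langle\varepsilon z\rangle$ and $\langle z+\varepsilon z\rangle$. So it is scalar on $\gamma_2$ and is killed by χ. Again Π is infinite.

*The remaining cases.* These are classical [GS, GSS], and we recall the argument. Let Δ be a full subgroup, and put $\Delta_2=\Delta\cap\gamma_2$. The group Δ is determined by its commutator map, or dually by an embedding
$$\iota:\Delta_2^*\cong\mathbb Z^k\longrightarrow\textstyle\bigwedge^2(\Delta/\Delta_2)^*\cong\bigwedge^2\mathbb Z^d,$$
up to the action of $\mathrm{GL}_k(\mathbb Z)\times\mathrm{GL}_d(\mathbb Z)$. The profinite completion determines ι up to equivalence over every $\mathbb Z_p$. So it determines $d$, $k$, the elementary divisors of ι, and whether the Pfaffian vanishes. In each remaining case these data determine ι.

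* For $k\le1$, use the normal form of an integral alternating form.
* For $d=3$, the group $\mathrm{GL}_3(\mathbb Z)$ induces $\mathrm{SL}_3(\mathbb Z)$ on $\bigwedge^2\mathbb Z^3$, and the scalar $-1$ can be absorbed in $\mathrm{GL}_k(\mathbb Z)$. So the Smith normal form applies.
* For $(d,k)=(4,2)$ with zero Pfaffian, the image of ι lies in $\theta\wedge\mathbb Z^4$ for some primitive vector θ. This is a direct summand of rank 3, on which the stabilizer of θ induces $\mathrm{GL}_3(\mathbb Z)$. The Smith normal form applies again.

So the genus is trivial in these cases. ∎

### Proof of part 3

Parts 1 and 2 cover everything except $c=2$ with $r\ge4$. In that case $\mathfrak n=E\oplus\bigwedge^2E$ with $\dim E=r$, and
$$A=\operatorname{Hom}\big(E,\textstyle\bigwedge^2E\big)\rtimes\mathrm{GL}(E).$$
This group is connected and has no compact quotient. Every companion is again free of class 2 and rank $r$, so it is isomorphic to 𝔫. The determinant identifies $\pi_1(A)$ with ℤ. We show that $\Pi=\mathbb Z/r$, which gives case (I).

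The $r$-dimensional member of a generic flag is a complement to $\bigwedge^2E$. After applying an automorphism, we may assume that it is $E$. The scalars of $\mathrm{GL}(E)$ then preserve the flag, so $I\supseteq r\mathbb Z$. By Lemma 6, it remains to find flags in $E$ and in $\bigwedge^2E$ whose common stabilizer in $\mathrm{GL}(E)$ has the scalars as its identity component.

For $r=4$, take the flag in $\bigwedge^2E$ defined by an orthogonal basis for the Plücker quadratic form, and any flag in $E$. An element $g$ of the stabilizer acts on $\bigwedge^2E$ as a similitude. It is therefore diagonal in this basis, and all its eigenvalues have square $\det g$. So the identity component acts by scalars on $\bigwedge^2E$, and hence on $E$.

For $r\ge5$, take the flag in $E$ defined by a basis $e_1,\dots,e_r$. Put $W_i=\langle e_i,\dots,e_r\rangle$ and
$$\omega=e_1\wedge e_2+e_1\wedge e_3+e_2\wedge(e_3+\dots+e_r).$$
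In $\bigwedge^2E$, take a flag refining
$$\textstyle\bigwedge^2W_{r-1}\subset W_{r-2}\wedge e_r\subset\bigwedge^2W_{r-2}\subset\dots\subset\bigwedge^2W_3\subset\bigwedge^2W_3+\langle\omega\rangle .$$
An element $g$ of the stabilizer is upper triangular and preserves $W_3,\dots,W_r$. So $ge_i=t_ie_i$ for $i\ne2$, and $ge_2=t_2e_2+ae_1$. Moreover $g\omega$ is a multiple of ω. The coefficient of $e_1\wedge e_4$ gives $a=0$. The other coefficients give $t_1t_2=t_1t_3=t_2t_j$ for all $j\ge3$. Thus $g$ is scalar. ∎
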